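# A short proof of Brown representability for Brown–Comenetz duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be a locally Hom-finite triangulated category with a compact silting object, and let $\mathcal E$ be the thick subcategory generated by the Brown–Comenetz duals of compact objects. Chen, Sun and Zhang proved that the locally finite and the finite homological functors on $\mathcal E$ are exactly those represented by objects of $\mathcal T_c^+$ and $\mathcal T_c^b$, respectively. We prove their theorem with one elementary induction and one homotopy limit. The proof also shows that the restricted Yoneda functor on $\mathcal T_c^+$, which they proved to be full, is fully faithful.

## 1. The theorem

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Let $\mathcal T$ be a $k$-linear triangulated category with coproducts, and $\mathcal T^c$ its subcategory of compact objects. Fix $G\in\mathcal T^c$ and put
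$$h^i(X)=\operatorname{Hom}(G[-i],X),$$
$$\mathcal T^{\le n}=\{X: h^i(X)=0\text{ for } i>n\},\qquad \mathcal T^{\ge n}=\{X: h^i(X)=0\text{ for } i<n\}.$$
We make the two assumptions of [CSZ]:

* $G$ is *silting*: $(\mathcal T^{\le0},\mathcal T^{\ge0})$ is a $t$-structure. It is then the $t$-structure generated by $G$.
* $\mathcal T$ is *locally Hom-finite*: morphism spaces between compact objects are finite-dimensional.

The *Brown–Comenetz dual* $\mathbf SC$ of a compact object $C$ is defined by
$$\operatorname{Hom}(-,\mathbf SC)\cong D\operatorname{Hom}(C,-).$$
Let $\mathcal E$ be the thick subcategory generated by all the $\mathbf SC$. Write $\mathcal U*\mathcal V$ for the class of objects $X$ admitting a triangle $U\to X\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. Define
$$\mathcal T_c^+=\bigcap_{m>0}\mathcal T^{\ge m}*\mathcal E,\qquad \mathcal T_c^-=\bigcap_{m>0}\mathcal T^c*\mathcal T^{\le -m},\qquad \mathcal T_c^b=\mathcal T_c^-\cap\mathcal T^b,$$
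where $\mathcal T^b$ consists of the $X$ with $h^i(X)=0$ for $|i|\gg0$.

A $k$-linear functor $H$ from a triangulated category to vector spaces is *homological* if it takes triangles to long exact sequences. It is *locally finite* if, for every object $F$, the space $H(F)$ is finite-dimensional and $H(F[i])=0$ for $i\gg0$. It is *finite* if in addition $H(F[i])=0$ for $i\ll0$. For $X\in\mathcal T$ put
$$yX=\operatorname{Hom}(X,-)|_{\mathcal E}.$$

**Theorem.** *The functor $y$ induces equivalences of categories*

1. $(\mathcal T_c^+)^{\mathrm{op}}\xrightarrow{\ \sim\ }\{\text{locally finite homological functors on }\mathcal E\}$,
2. $(\mathcal T_c^b)^{\mathrm{op}}\xrightarrow{\ \sim\ }\{\text{finite homological functors on }\mathcal E\}$.

### Previous work

Following Bondal–Van den Bergh [BV] and Rouquier [R], Neeman [N26] proved representability theorems for $\mathcal T_c^-$ and $\mathcal T_c^b$ in approximable categories, in terms of functors on $\mathcal T^c$. Manali Rahul [MR] extended them to more general metrics.

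The version for $\mathcal E$ is the main theorem of Chen, Sun and Zhang [CSZ, Theorem 1.2]. They prove (2), and they prove that the functor in (1) is full and essentially surjective. Theirs is the only proof I know of in the literature. It adapts Neeman's argument, using his theory of approximating systems and weak triangles, and has three stages:

* A tower indexed by the number of cones needed to build objects of $\mathcal E$ gives a representing object in $\mathcal T$.
* A second tower gives an epimorphism onto the functor from some $yX$ with $X\in\mathcal T_c^+$.
* Powers of the phantom ideal show that the representing object is a summand of an object of $\mathcal T_c^+$.

### What is new

We replace these three stages by one tower, indexed by cohomological degree. The object $\mathbf SG$ has no positive self-extensions, so an approximation to a functor can be corrected in degree $n$ without disturbing lower degrees (Lemma 1). The same lemma identifies $\mathcal E$, $\mathcal T_c^+$ and $\mathcal T_c^-$. The argument also gives faithfulness in (1), which the theorem of [CSZ] does not assert.

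We use no result of [CSZ] or [N26]. Nor do we need the theorem of [OPS], used in [CSZ], that $\mathbf S$ is a triangle functor.

The method of Lemma 1 is classical. It is Brown's cell attachment [Br], carried out with finitely many cells in each degree. For objects rather than functors, such towers are familiar from weight structures [Bo, P]. Faithfulness could alternatively be deduced from the pure-injectivity of endofinite objects [KR], which we do not use.

## 2. Standard facts

Write $\operatorname{thick}(P)$ for the thick subcategory generated by an object $P$.

**Dévissage.** Let $H$ be a homological or cohomological functor. Each of the following conditions on $F$ defines a thick subcategory, and so passes from $P$ to every object of $\operatorname{thick}(P)$:

* all $H(F[i])$ are finite-dimensional;
* $H(F[i])=0$ for $i\gg0$;
* $H(F[i])=0$ for $i\ll0$.

Likewise, by the five lemma, a morphism of homological functors on $\operatorname{thick}(P)$ is invertible if it is bijective at every shift of $P$.

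**The silting hypothesis.** If all $h^i(X)$ vanish, then $X\in\mathcal T^{\le0}\cap\mathcal T^{\ge1}=0$. So $G$ is a compact generator, and a morphism $f$ is invertible if all $h^i(f)$ are. Also $\operatorname{Hom}(G,\mathcal T^{\ge1})=0$, so $G\in\mathcal T^{\le0}$. That is,
$$\operatorname{Hom}(G,G[i])=0\quad\text{for } i>0 .$$

**Quoted results.** We use three.

* **(A)** Every cohomological functor on $\mathcal T$ taking coproducts to products is representable [N96, Theorem 3.1]. We need this only for the existence of products and of the objects $\mathbf SC$.
* **(B)** $\mathcal T^c=\operatorname{thick}(G)$ [N92, Lemma 2.2].
* **(C)** A tower of finite-dimensional vector spaces has $\varprojlim^1=0$, since it satisfies the Mittag-Leffler condition [W, Proposition 3.5.7].

**Duality.** Put $E=\mathbf SG$. The definition of $\mathbf S$ gives isomorphisms
$$\operatorname{Hom}(X,E[-i])\cong Dh^i(X),\quad\text{naturally in } X\in\mathcal T,\tag{2.1}$$
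$$h^i(\mathbf SC)\cong D\operatorname{Hom}(C,G[-i])\quad\text{for } C\in\mathcal T^c.\tag{2.2}$$
Together they give $\operatorname{Hom}(E,E[i])\cong DD\operatorname{Hom}(G,G[i])$. Hence both $P=G$ and $P=E$ satisfy the condition
$$\operatorname{Hom}(P,P[i])\text{ is finite-dimensional for all } i\text{ and zero for } i>0.\tag{$*$}$$
When applying (2.1), we use that $D$ detects vanishing, finite-dimensionality and bijectivity.

## 3. Attaching cells

**Lemma 1.** *Let $\mathcal A=\operatorname{thick}(P)$ be a $k$-linear triangulated category, where $P$ satisfies $(*)$. Write $P_i=P[-i]$. Let $H$ be a homological functor on $\mathcal A$ such that $H(P_i)$ is finite-dimensional for all $i$ and zero for $i\le a$.*

*Then there are a tower $\cdots\to X_{a+1}\to X_a$ in $\mathcal A$ and elements $x_n\in H(X_n)$, with $x_{n+1}\mapsto x_n$, such that*
$$\theta_n:\operatorname{Hom}(X_n,-)\to H,\qquad f\mapsto H(f)(x_n),$$
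*is bijective at $P_i$ for all $i\le n$.*

*Proof.* Condition $(*)$ gives $\operatorname{Hom}(P_j,P_i)=0$ for $j>i$. Start with $X_a=0$. Suppose $X_{n-1}$ and $x_{n-1}$ have been constructed.

*Add generators.* Choose a basis $e_1,\dots,e_s$ of $H(P_n)$ and put
$$Y=X_{n-1}\oplus P_n^{\,s},\qquad z=(x_{n-1},e_1,\dots,e_s)\in H(Y).$$
Let $\theta:\operatorname{Hom}(Y,-)\to H$ be given by $f\mapsto H(f)(z)$. It is surjective at $P_n$ by construction. It is bijective at $P_i$ for $i<n$, because there $\operatorname{Hom}(P_n,P_i)=0$ and $\theta$ agrees with $\theta_{n-1}$.

*Kill relations.* The kernel $K\subseteq\operatorname{Hom}(Y,P_n)$ of $\theta$ at $P_n$ is finite-dimensional, by $(*)$ and dévissage. Let $u:Y\to P_n^{\,r}$ be a morphism whose components form a basis of $K$. Complete it to a triangle
$$P_{n+1}^{\,r}\longrightarrow X_n\xrightarrow{\ v\ }Y\xrightarrow{\ u\ }P_n^{\,r}.$$
Since $H(u)(z)=0$, there is $x_n\in H(X_n)$ with $H(v)(x_n)=z$. The composite $X_n\to Y\to X_{n-1}$ sends $x_n$ to $x_{n-1}$, and $\theta=\theta_n\circ v^*$.

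For $i\le n$ we have $\operatorname{Hom}(P_{n+1},P_i)=0$, so the sequence
$$\operatorname{Hom}(P_n^{\,r},P_i)\xrightarrow{u^*}\operatorname{Hom}(Y,P_i)\xrightarrow{v^*}\operatorname{Hom}(X_n,P_i)\longrightarrow0$$
is exact. For $i<n$ the image of $u^*$ is zero. For $i=n$ the image is $K$: it contains the components of $u$, and it lies in $K$ because $H(u)(z)=0$. Thus, for every $i\le n$, the maps $v^*$ and $\theta$ at $P_i$ are surjections with the same kernel. So $\theta_n$ is bijective at $P_i$. ∎

## 4. The subcategories

Call $X\in\mathcal T$ *degreewise finite* if every $h^i(X)$ is finite-dimensional. Let $\mathcal F^+$ consist of the degreewise finite $X$ with $h^i(X)=0$ for $i\ll0$. Let $\mathcal F^-$ consist of those with $h^i(X)=0$ for $i\gg0$. Both are thick subcategories.

**Proposition 2.** *We have $\mathcal T_c^+=\mathcal F^+$, $\ \mathcal T_c^-=\mathcal F^-$ and $\mathcal E=\operatorname{thick}(E)$.*

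*Proof.* Since $G\in\mathcal F^-$, (B) gives $\mathcal T^c\subseteq\mathcal F^-$. For compact $C$, dévissage gives $\operatorname{Hom}(C,G[i])=0$ for $i\gg0$. So $\mathbf SC\in\mathcal F^+$ by (2.2), and $\mathcal E\subseteq\mathcal F^+$.

An object of $\mathcal T^{\ge m}*\mathcal E$ has the same $h^i$ as an object of $\mathcal E$ for all $i\le m-2$. An object of $\mathcal T^c*\mathcal T^{\le-m}$ has the same $h^i$ as a compact object for all $i\ge 2-m$. As $m$ is arbitrary, $\mathcal T_c^+\subseteq\mathcal F^+$ and $\mathcal T_c^-\subseteq\mathcal F^-$.

Let $X\in\mathcal F^+$. By (2.1), Lemma 1 applies to $P=E$ and the functor $H=\operatorname{Hom}(X,-)$ on $\operatorname{thick}(E)$. Now $x_n$ is a morphism $X\to X_n$, and $\theta_n$ is composition with $x_n$. By (2.1), $h^i(x_n)$ is bijective for $i\le n$. So for all large $n$ there is a triangle
$$W_n\to X\to X_n\to W_n[1],\qquad W_n\in\mathcal T^{\ge n+1},\quad X_n\in\operatorname{thick}(E).\tag{4.1}$$
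Hence $X\in\mathcal T_c^+$.

Let $X\in\mathcal F^-$. Apply Lemma 1 to $\mathcal A=(\mathcal T^c)^{\mathrm{op}}$, $P=G$ and $H=\operatorname{Hom}(-,X)$. Condition $(*)$ is self-dual, and now $P_i=G[i]$ and $H(P_i)=h^{-i}(X)$. We obtain morphisms $X_n\to X$, with $X_n$ compact, that are bijective on $h^i$ for $i\ge-n$. Their cones lie in $\mathcal T^{\le-n-1}$. Hence $X\in\mathcal T_c^-$.

Finally, let $C$ be compact. Then $\operatorname{Hom}(C,\mathcal T^{\ge n})=0$ for $n\gg0$, because the objects with this property form a thick subcategory containing $G$. Take $X=\mathbf SC$ in (4.1). For large $n$,
$$\operatorname{Hom}(W_n,\mathbf SC)\cong D\operatorname{Hom}(C,W_n)=0 .$$
So the triangle splits, and $\mathbf SC$ is a summand of $X_n\in\operatorname{thick}(E)$. Thus $\mathcal E=\operatorname{thick}(E)$. ∎

It follows that $\mathcal T_c^b=\mathcal F^+\cap\mathcal F^-\subseteq\mathcal T_c^+$. Since $yX(E[i])\cong Dh^{-i}(X)$ and $\mathcal E=\operatorname{thick}(E)$, dévissage gives, for every $X\in\mathcal T$,
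$$X\in\mathcal T_c^+\iff yX\text{ is locally finite},\qquad X\in\mathcal T_c^b\iff yX\text{ is finite}.\tag{4.2}$$

## 5. Passing to the limit

**Proposition 3.** *Let $H$ be a locally finite homological functor on $\mathcal E$. There is an object $X\in\mathcal T$ such that $yX\cong H$ and*
$$y:\operatorname{Hom}(Z,X)\longrightarrow\operatorname{Nat}(yX,yZ)$$
*is bijective for every degreewise finite $Z$.*

*Proof.* Apply Lemma 1 to $\mathcal A=\mathcal E$, $P=E$ and $H$. Let $X$ be the homotopy limit of the resulting tower, defined by a triangle
$$X\xrightarrow{(p_n)}\prod_nX_n\xrightarrow{1-\mathrm{shift}}\prod_nX_n\longrightarrow X[1].$$
Applying $\operatorname{Hom}(Z,-)$ gives the exact sequence
$$0\to{\varprojlim}^1\operatorname{Hom}(Z,X_n[-1])\to\operatorname{Hom}(Z,X)\to\varprojlim\operatorname{Hom}(Z,X_n)\to0 .$$
If $Z$ is degreewise finite, each $\operatorname{Hom}(Z,X_n[-1])$ is finite-dimensional, by (2.1) and dévissage. For such $Z$, (C) therefore gives a bijection
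$$\operatorname{Hom}(Z,X)\xrightarrow{\ \sim\ }\varprojlim\operatorname{Hom}(Z,X_n),\qquad f\mapsto(p_nf)_n.\tag{5.1}$$

The compatible families $\theta_n$ and $y(p_n)$ define morphisms
$$H\xleftarrow{\ \alpha\ }\varinjlim yX_n\xrightarrow{\ \beta\ }yX .$$
The middle functor is homological, because filtered colimits of vector spaces are exact.

Fix $i$. For all large $n$, the map $\theta_n$ is bijective at $E[-i]$. So $\alpha$ is bijective at $E[-i]$, and so is $yX_n\to yX_{n+1}$ for large $n$. By (2.1), the transition maps $h^i(X_{n+1})\to h^i(X_n)$ are bijective for large $n$. Now (5.1) with $Z=G[-i]$ shows that $h^i(p_n)$ is bijective for large $n$. By (2.1) again, $\beta$ is bijective at $E[-i]$.

By dévissage, $\alpha$ and $\beta$ are isomorphisms, so $yX\cong H$. The isomorphism $\beta$ and Yoneda's lemma in $\mathcal E$ give
$$\operatorname{Nat}(yX,yZ)\cong\varprojlim\operatorname{Nat}(yX_n,yZ)\cong\varprojlim\operatorname{Hom}(Z,X_n).$$
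This bijection sends $y(f)$ to $(p_nf)_n$. Comparison with (5.1) finishes the proof. ∎

**Proof of the Theorem.** By (4.2) and Proposition 3, the functors in (1) and (2) are well defined and essentially surjective. Since $\mathcal T_c^b\subseteq\mathcal T_c^+$, it remains to show that $y$ is fully faithful on $\mathcal T_c^+$.

Let $X'\in\mathcal T_c^+$, and let $X$ be the object given by Proposition 3 for $H=yX'$. Since $X'$ is degreewise finite, the isomorphism $yX\to yX'$ equals $y(f)$ for some $f:X'\to X$. By (2.1), every $h^i(f)$ is bijective, so $f$ is an isomorphism. Therefore
$$y:\operatorname{Hom}(Z,X')\to\operatorname{Nat}(yX',yZ)$$
is bijective for every degreewise finite $Z$, and in particular for every $Z\in\mathcal T_c^+$. ∎
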